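\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{{\cal C}}
\newcommand{\one}{{\bf 1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\xeps}{\frac{x}{\eps}}
\newcommand{\dsp}{\displaystyle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of two-band homogenization for the
Schr\"{o}dinger equation with a time oscillating potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Allaire and Vanninathan homogenized a periodic Schr\"{o}dinger equation
driven by a potential whose oscillations, in time and space, are tuned to
two Bloch states. The limit is a pair of effective mass equations, coupled
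according to Fermi's golden rule. We give a short proof of their theorem,
without two-scale compactness or correctors. It rests on one spectral
estimate for the unperturbed equation with an oscillating source, followed
by Gronwall's lemma, and it gives convergence uniformly in time for $L^2$
data. We also show by an example that non-resonance must be assumed at both
states. The original proof uses this, but the original statement omits it.
\end{abstract}

\section{Introduction}

The subject of this paper is the limit, as $\eps\to0$, of the
Schr\"{o}dinger equation
\begin{equation}
\label{eq.u}
\left\{ \begin{array}{ll}
\dsp i \frac{\partial u_\eps}{\partial t} - \Delta u_\eps +
\left( \eps^{-2} c\left(\xeps\right) + d_\eps(t,x) \right) u_\eps = 0
& \mbox{ in } \R^N\times (0,T), \\[0.3cm]
u_\eps(0,x) = u_\eps^0(x) & \mbox{ in } \R^N ,
\end{array} \right.
\end{equation}
on a finite time interval. The periodic potential $c$ describes a crystal,
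and $d_\eps$ an applied field, such as light shining on a semiconductor.
Let $(\lambda_p(\theta),\psi_p(y,\theta))$ be the Bloch eigenpairs of the
crystal. The electron starts as a wave packet in band $n$,
\begin{equation}
\label{eq.data}
u_\eps^0(x) = e^{2i\pi\frac{\theta^n\cdot x}{\eps}}
\psi_n\left(\xeps,\theta^n\right) v^0(x) ,
\end{equation}
and the field is tuned to a second state, in band $m$ and with quasi
momentum $\theta^m$:
\begin{equation}
\label{eq.d}
d_\eps(t,x) = \Re\left(
e^{i\frac{(\lambda_m(\theta^m)-\lambda_n(\theta^n)) t}{\eps^2}}
e^{2i\pi\frac{(\theta^m-\theta^n)\cdot x}{\eps}} \right)
d\left(t,x,\xeps\right) .
\end{equation}
Suppose that both eigenvalues are simple, that both group velocities vanish,
and that the field excites no third state. The main result of Allaire and
Vanninathan \cite[Theorem 3.2]{av} is that $u_\eps$ is then asymptotically a
sum of two wave packets, whose envelopes solve
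\begin{equation}
\label{eq.hom}
\left\{ \begin{array}{ll}
\dsp i \frac{\partial v_n}{\partial t} - \dv \left( A^*_n \nabla v_n \right)
+ d^*_{nm}(t,x) \, v_m = 0 , & \quad v_n(0)=v^0 , \\[0.3cm]
\dsp i \frac{\partial v_m}{\partial t} - \dv \left( A^*_m \nabla v_m \right)
+ d^*_{mn}(t,x) \, v_n = 0 , & \quad v_m(0)=0 .
\end{array} \right.
\end{equation}
Here $A^*_n$ and $A^*_m$ are inverse effective masses, and $d^*_{nm}$ is the
matrix element of Fermi's golden rule.

One hypothesis has to be corrected. The field can take the electron away
from the pair $n,m$ at either end, that is, to the quasi momentum
$2\theta^n-\theta^m$ or to $2\theta^m-\theta^n$. The statement in \cite{av}
(we refer throughout to the arXiv version) excludes only the first
resonance. The proof there obtains the equation for $v_m$ by exchanging $n$
and $m$, and so needs the second one to be excluded as well. We assume both
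conditions, (\ref{a2}) and (\ref{a3}) below. This is unavoidable:
Proposition \ref{prop.sharp} shows that the theorem is false if (\ref{a3})
is simply dropped, and gives a necessary and sufficient condition for its
conclusion under the printed hypotheses. In all other respects our
hypotheses are the same or weaker, and our conclusion is stronger.

The proof in \cite{av}, the only earlier one that we know, follows Allaire
and Piatnitski \cite{ap}. An energy estimate gives two-scale limits, which
are identified by means of oscillating test functions containing a
corrector. A second cell problem shows that the resulting tensor is the
Hessian of the band. Uniqueness of very weak solutions and conservation of
the norm then give strong convergence. We need none of these steps.
Instead we insert the expected two-packet approximation in Duhamel's
formula. This produces four oscillating source terms for the equation
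without field, and all four are handled by one observation. On a wave packet
with quasi momentum $\theta$ and energy $\mu$, the crystal Hamiltonian acts,
in the Fourier variable $\xi$ of the envelope, as an operator with
eigenvalues
$$
\eps^{-2}\big(\lambda_p(\theta+\eps\xi)-\mu\big), \qquad p\geq1 .
$$
At most one of these converges, and Taylor's formula identifies its limit as
the effective mass symbol. The others tend to infinity in modulus, so that
their contribution disappears upon integration in time. Gronwall's lemma
ends the proof.

The ingredients have a long history. Reading effective coefficients from a
Taylor expansion of a Bloch eigenvalue is the spectral method of
homogenization \cite{cv}, \cite{bs}. Dorodnyi \cite{dorodnyi} applied it to
(\ref{eq.u}) with $d_\eps=0$, and obtained the source-free case of our
Proposition \ref{prop.source} with error estimates. The work closest in
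method is that of Barletti and Ben Abdallah \cite{bb}, who treat a static
external potential by expanding the whole solution in Luttinger--Kohn
envelope functions and passing through an intermediate k$\cdot$p model.
Band-limited packets and time averaging are used by Sagiv and Weinstein
\cite{sw1}, \cite{sw2} for slow periodic forcing, and discarding
non-resonant terms is the familiar rotating wave approximation. The need for
a set of Bloch modes to be closed under resonance appears, for nonlinear
interactions, in \cite{gms}. Our contribution is the reduction of the theorem
of \cite{av} to Proposition \ref{prop.source}, in which $u_\eps$ itself is
never decomposed, together with the counterexample.

The paper is arranged as follows. Section \ref{sec.bloch} collects what is
needed about Bloch waves and lists the assumptions. The theorem is stated
and proved in Section \ref{sec.main}. Section \ref{sec.reso}, which is not
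needed for that proof, deals with resonances and contains the
counterexample.

\section{Bloch spectrum and wave packets}
\label{sec.bloch}

Let $\T^N=\R^N/\Z^N$. We denote by $\CC$ the class of bounded complex
functions $b(t,x,y)$ on $[0,T]\times\R^N\times\T^N$ which are measurable in
$y$ and continuous in $(t,x)$. We assume that $c\in L^\infty(\T^N)$ and
$d\in\CC$, and that both are real. For $\theta\in\R^N$, the operators
$$
H_\eps=-\Delta+\eps^{-2}c\left(\xeps\right) , \qquad
H(\theta)=-(\nabla_y+2i\pi\theta)^2+c(y)
$$
are self-adjoint, with domains $H^2(\R^N)$ and $H^2(\T^N)$. The second has
compact resolvent. Its eigenvalues are
$\lambda_1(\theta)\leq\lambda_2(\theta)\leq\dots$, with orthonormal
eigenfunctions $\psi_p(\cdot,\theta)$. We use two classical facts, on which
\cite{av} also relies.
\begin{itemize}
\item[(F1)] The eigenfunctions are bounded, by local elliptic regularity
\cite[Chapter 8]{gt}.
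\item[(F2)] If $\mu$ is a simple eigenvalue of $H(\theta)$, there is
$\gamma>0$ such that, for $\theta'$ near $\theta$, the spectrum of
$H(\theta')$ in $(\mu-\gamma,\mu+\gamma)$ is one simple eigenvalue
$\lambda(\theta')$. This eigenvalue and its eigenprojection are smooth in
$\theta'$, the latter in operator norm. If $\mu$ is not an eigenvalue of
$H(\theta)$, there is $\gamma>0$ such that this interval contains no
spectrum of $H(\theta')$ for $\theta'$ near $\theta$
\cite[Chapter VII]{kato}.
\end{itemize}

A {\em state} is a pair $(\theta,\mu)\in\R^N\times\R$. We call it
{\em critical} if $\mu=\lambda_p(\theta)$ is a simple eigenvalue and
$\nabla\lambda_p(\theta)=0$, and we then set
$$
\psi=\psi_p(\cdot,\theta), \qquad
A^*=\frac1{8\pi^2}\nabla\nabla\lambda_p(\theta) .
$$
We call it {\em forbidden} if $\mu$ is not an eigenvalue of $H(\theta)$, and
we then set $\psi=0$ and $A^*=0$. With the convention
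$\hat f(\xi)=\int f(x)e^{-2i\pi\xi\cdot x}dx$, the operator
$-\dv(A^*\nabla\cdot)$ is the Fourier multiplier with real symbol
$q(\xi)=4\pi^2A^*\xi\cdot\xi$. For a critical state,
$q(\xi)=\frac12\nabla\nabla\lambda_p(\theta)\xi\cdot\xi$.

Fix $\theta^n,\theta^m\in\R^N$. The field (\ref{eq.d}) connects neighbours
in the sequence of states $\sigma_k=(\theta_k,\mu_k)$, $k\in\Z$, where
$$
\theta_k=\theta^n+k(\theta^m-\theta^n), \qquad
\mu_k=\lambda_n(\theta^n)+k\big(\lambda_m(\theta^m)-\lambda_n(\theta^n)\big).
$$
Our assumptions are
\begin{align}
& \sigma_0=(\theta^n,\lambda_n(\theta^n)) \mbox{ and }
\sigma_1=(\theta^m,\lambda_m(\theta^m)) \mbox{ are critical,} \label{a1}\\
& \lambda_p(2\theta^n-\theta^m)\neq2\lambda_n(\theta^n)-\lambda_m(\theta^m)
\quad\mbox{for all } p\geq1, \label{a2}\\
& \lambda_p(2\theta^m-\theta^n)\neq2\lambda_m(\theta^m)-\lambda_n(\theta^n)
\quad\mbox{for all } p\geq1. \label{a3}
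\end{align}
The last two say that $\sigma_{-1}$ and $\sigma_2$ are forbidden. The
assumptions printed in \cite{av} are (\ref{a1}) and (\ref{a2}).

The next lemma is the band-limited part of the Floquet--Bloch decomposition
\cite[Section XIII.16]{rs}. We include its proof.

\begin{lemma}
\label{lem.bloch}
Let $(\theta,\mu)$ be a state and $B\subset\R^N$ a ball of diameter less
than $1/\eps$. For $G\in L^2(B\times\T^N)$ put
$$
J_\eps G(x)=\int_B e^{2i\pi(\frac\theta\eps+\xi)\cdot x}\,
G\left(\xi,\xeps\right)d\xi ,
$$
and let $M_\eps$ act on each $G(\xi,\cdot)$ as
$M_\eps(\xi)=\eps^{-2}\big(H(\theta+\eps\xi)-\mu\big)$. Then $J_\eps$ is an
isometry into $L^2(\R^N)$, and
$e^{itH_\eps}J_\eps=e^{i\mu t/\eps^2}J_\eps\, e^{itM_\eps}$.
\end{lemma}

\noindent
{\bf Proof of Lemma \ref{lem.bloch}.}
Write $G=\sum_{j\in\Z^N}G_j(\xi)e^{2i\pi j\cdot y}$. By the Cauchy--Schwarz
inequality $J_\eps$ is continuous into $L^2_{loc}$, so it can be applied term
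by term. The Fourier transform of the $j$-th term is supported in the ball
$(\theta+j)/\eps+B$, and equals $G_j(\xi)$ at the point
$(\theta+j)/\eps+\xi$. These balls are disjoint, so $J_\eps$ is an isometry
by Plancherel's theorem. Moreover, applying $-\Delta$ to $J_\eps G$ amounts
to multiplying $G_j(\xi)$ by $4\pi^2\eps^{-2}|\theta+\eps\xi+j|^2$, and
clearly $c(x/\eps)J_\eps G=J_\eps(cG)$. Hence
$H_\eps J_\eps=J_\eps(M_\eps+\eps^{-2}\mu)$ on $L^2(B;H^2(\T^N))$, which is
the domain of the self-adjoint operator $M_\eps$. The unitary groups are
therefore intertwined as well.
$\Box$

\bigskip

\noindent
{\bf Notation:} given a state $(\theta,\mu)$ and a profile $F(t,x,y)$, we
write
$$
[F](t,x)=e^{i\frac{\mu t}{\eps^2}}e^{2i\pi\frac{\theta\cdot x}{\eps}}
F\left(t,x,\xeps\right),
$$
and $[F]_k$ when the state is $\sigma_k$. Thus (\ref{eq.d}) gives
\begin{equation}
\label{eq.shift}
d_\eps\,[F]_k=\tfrac12[dF]_{k-1}+\tfrac12[dF]_{k+1} .
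\end{equation}
We abbreviate $\psi_n(\cdot,\theta^n)$ and $\psi_m(\cdot,\theta^m)$ to
$\psi_n$ and $\psi_m$. The norm of $L^2(\R^N)$ is $\|\cdot\|$, and $o(1)$
stands for a family of functions tending to $0$ in $C([0,T];L^2(\R^N))$.
Finally,
$$
K_\eps g(t)=i\int_0^t e^{i(t-s)H_\eps}g(s)\,ds .
$$

\section{Main result}
\label{sec.main}

Solutions are understood in $C([0,T];L^2)$, through Duhamel's formula. For
(\ref{eq.u}) this reads
\begin{equation}
\label{eq.duhamel}
u_\eps=e^{itH_\eps}u^0_\eps+K_\eps(d_\eps u_\eps) .
\end{equation}
Since the potentials are bounded, Picard iteration gives existence and
uniqueness, both for (\ref{eq.u}) and for (\ref{eq.hom}), whatever the
signature of $A^*_n$ and $A^*_m$. We first determine how the crystal responds
to one oscillating source.

\begin{proposition}
\label{prop.source}
Let $(\theta,\mu)$ be critical or forbidden. Let $f\in L^2(\R^N)$, and let
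$F$ be a finite sum of products $b(t,x,y)v(t,x)$ with $b\in\CC$ and
$v\in L^1((0,T);L^2(\R^N))$. Then
\begin{equation}
\label{eq.source}
e^{itH_\eps}\big([\psi f]|_{t=0}\big)+K_\eps[F]=[\psi z]+o(1) ,
\end{equation}
where $z$ is the solution of
\begin{equation}
\label{eq.z}
i\frac{\partial z}{\partial t}-\dv(A^*\nabla z)
+\int_{\T^N}F\,\overline\psi\,dy=0 , \qquad z(0)=f .
\end{equation}
In particular, $K_\eps[F]=o(1)$ if the state is forbidden.
\end{proposition}

\noindent
{\bf Proof of Proposition \ref{prop.source}.}
Call $z_\eps$ the left-hand side of (\ref{eq.source}).

\smallskip
\noindent
{\bf First step.}
Suppose that $F=\one_I(t)h(x)g(y)$, where $I\subset[0,T]$ is an interval,
$g$ is bounded, $h\in L^2(\R^N)$, and $\hat f,\hat h$ are supported in a
ball $B$. For real $a$ put
$$
\chi_t(a)=i\int_{I\cap[0,t]}e^{i(t-s)a}\,ds , \quad\mbox{so that}\quad
|\chi_t(a)|\leq\min\Big(T,\frac2{|a|}\Big), \quad |\chi_t'(a)|\leq T^2 .
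$$
Let $Pg=\psi\int_{\T^N}g\overline\psi\,dy$. Note that
$J_\eps(\hat hg)=e^{2i\pi\theta\cdot x/\eps}h(x)g(x/\eps)$. Lemma
\ref{lem.bloch}, and the Fourier transform of (\ref{eq.z}), give for small
$\eps$ the exact formulas
\begin{equation}
\label{eq.exact}
\begin{array}{rcl}
z_\eps(t)&=&e^{i\mu t/\eps^2}J_\eps\big(\hat f\,e^{itM_\eps}\psi
+\hat h\,\chi_t(M_\eps)g\big), \\[0.2cm]
[\psi z](t)&=&e^{i\mu t/\eps^2}J_\eps\big(\hat f\,e^{itq}\psi
+\hat h\,\chi_t(q)Pg\big).
\end{array}
\end{equation}
Let $P_\eps(\xi)$ be the spectral projection of $H(\theta+\eps\xi)$ for the
interval $(\mu-\gamma,\mu+\gamma)$ of (F2). Put
$q_\eps(\xi)=\eps^{-2}(\lambda(\theta+\eps\xi)-\mu)$ in the critical case,
and $q_\eps=0$ in the forbidden case, where $P_\eps=P=0$. By (F2) and
Taylor's formula, uniformly in $\xi\in B$,
\begin{equation}
\label{eq.key}
M_\eps P_\eps=q_\eps P_\eps, \quad q_\eps\to q, \quad P_\eps\to P, \quad
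|M_\eps|\geq\gamma\eps^{-2} \mbox{ on } \ker P_\eps .
\end{equation}
Since $P\psi=\psi$, we can write
\begin{align*}
(e^{itM_\eps}-e^{itq})\psi&=(e^{itq_\eps}-e^{itq})P_\eps\psi
+(e^{itM_\eps}-e^{itq})(P-P_\eps)\psi ,\\
\chi_t(M_\eps)-\chi_t(q)P&=\big(\chi_t(q_\eps)-\chi_t(q)\big)P_\eps
+\chi_t(q)(P_\eps-P)+\chi_t(M_\eps)(1-P_\eps) .
\end{align*}
The very last term has operator norm at most $2\eps^2/\gamma$, by the
spectral theorem. Each of the others is bounded by a constant times
$|q_\eps-q|$ or the norm of $P_\eps-P$. Thus all terms tend to $0$,
uniformly in $t\in[0,T]$ and $\xi\in B$. As $J_\eps$ is an isometry,
(\ref{eq.exact}) yields (\ref{eq.source}).

\smallskip
\noindent
{\bf Second step.}
The general case follows by density. The error $z_\eps-[\psi z]$ is linear
in $(f,F)$. By unitarity and (F1), its norm in $C([0,T];L^2)$ is at most
\begin{equation}
\label{eq.stab}
C\|f\|+C\int_0^T\Big(\big\|[F](t)\big\|
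+\|F(t)\|_{L^2(\R^N\times\T^N)}\Big)dt ,
\end{equation}
with $C$ independent of $\eps$. Hence, for a fixed $b\in\CC$, the pairs
$(f,v)$ such that (\ref{eq.source}) holds with $F=bv$ form a closed subspace
of $L^2\times L^1((0,T);L^2)$. By the first step, this is the whole space if
$b$ depends only on $y$.

For general $b$, it is thus enough to take $f=0$ and $v=\one_Q$, where
$Q\subset[0,T]\times\R^N$ is a compact box. Cut $Q$ into finitely many boxes
of diameter at most $\delta$, and define $b_\delta$ by freezing $(t,x)$ at
the centre of each of them. Then (\ref{eq.source}) holds for the source
$b_\delta\one_Q$, by the case just treated. On $Q$ we have
$|b-b_\delta|\leq\omega_\delta(y)$, where $\omega_\delta(y)$ is the modulus
of continuity of $b(\cdot,\cdot,y)$ on $Q$. By dominated convergence,
$\omega_\delta\to0$ in $L^2(\T^N)$ as $\delta\to0$. The spatial section of
$Q$ is covered by $O(\eps^{-N})$ period cells of volume $\eps^N$. So, for
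$f=0$ and $F=(b-b_\delta)\one_Q$, the quantity (\ref{eq.stab}) is at most
$C_Q\|\omega_\delta\|_{L^2(\T^N)}$ for all $\eps\leq1$. It remains to let
$\eps\to0$ and then $\delta\to0$.
$\Box$

\bigskip

We come to the theorem of Allaire and Vanninathan.

\begin{theorem}
\label{thm.main}
Assume (\ref{a1}), (\ref{a2}) and (\ref{a3}), and let $u^0_\eps$ be given by
(\ref{eq.data}) with $v^0\in L^2(\R^N)$. Let
$(v_n,v_m)\in C([0,T];L^2(\R^N))^2$ be the unique solution of
(\ref{eq.hom}), where
$A^*_p=\frac1{8\pi^2}\nabla\nabla\lambda_p(\theta^p)$ for $p=n,m$, and
$$
d^*_{nm}(t,x)=\overline{d^*_{mn}(t,x)}=\frac12\int_{\T^N}d(t,x,y)\,
\overline{\psi_n(y,\theta^n)}\,\psi_m(y,\theta^m)\,dy .
$$
Then the remainder $r_\eps$ in
\begin{equation}
\label{eq.r}
u_\eps(t,x)=\sum_{p=n,m}e^{i\frac{\lambda_p(\theta^p)t}{\eps^2}}
e^{2i\pi\frac{\theta^p\cdot x}{\eps}}\psi_p\left(\xeps,\theta^p\right)
v_p(t,x)+r_\eps(t,x)
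\end{equation}
satisfies
$$
\lim_{\eps\to0}\ \sup_{0\leq t\leq T}\int_{\R^N}|r_\eps(t,x)|^2dx=0 .
$$
\end{theorem}

\begin{remark}
The statement in \cite{av} takes $v^0$ in $H^1(\R^N)$ and $d$ smooth in
$(t,x)$. Its conclusion, $r_\eps\to0$ in $L^2((0,T)\times\R^N)$, follows from
the one above.
\end{remark}

\noindent
{\bf Proof of Theorem \ref{thm.main}.}
The sum in (\ref{eq.r}) is $w_\eps=[\psi_nv_n]_0+[\psi_mv_m]_1$. By
(\ref{eq.shift}),
$$
d_\eps w_\eps=\tfrac12[d\psi_nv_n]_{-1}+\tfrac12[d\psi_mv_m]_0
+\tfrac12[d\psi_nv_n]_1+\tfrac12[d\psi_mv_m]_2 .
$$
We apply Proposition \ref{prop.source} to each of these sources, with
$f=v^0$ at $\sigma_0$ and $f=0$ elsewhere. At $\sigma_0$ and $\sigma_1$,
equation (\ref{eq.z}) is the first and the second line of (\ref{eq.hom}),
respectively. Therefore
\begin{align*}
e^{itH_\eps}u^0_\eps+\tfrac12K_\eps[d\psi_mv_m]_0&=[\psi_nv_n]_0+o(1) ,\\
\tfrac12K_\eps[d\psi_nv_n]_1&=[\psi_mv_m]_1+o(1) .
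\end{align*}
By (\ref{a2}), $K_\eps[d\psi_nv_n]_{-1}=o(1)$. Substituting
$u_\eps=w_\eps+r_\eps$ in (\ref{eq.duhamel}), we are left with
\begin{equation}
\label{eq.volterra}
r_\eps=K_\eps(d_\eps r_\eps)+\rho_\eps+o(1) , \qquad
\rho_\eps=\tfrac12K_\eps[d\psi_mv_m]_2 .
\end{equation}
By (\ref{a3}), $\rho_\eps=o(1)$ too. Hence
$$
\|r_\eps(t)\|\leq\eta_\eps+\sup|d|\int_0^t\|r_\eps(s)\|\,ds
$$
for some numbers $\eta_\eps\to0$, and Gronwall's lemma gives
$\|r_\eps(t)\|\leq\eta_\eps e^{T\sup|d|}$.
$\Box$

\section{The resonant case}
\label{sec.reso}

If more of the states $\sigma_k$ are critical, the same proof gives a larger
system. Let $k_-\leq0<k_+$ be integers such that
\begin{equation}
\label{a4}
\sigma_{k_-},\dots,\sigma_{k_+} \mbox{ are critical}, \qquad
\sigma_{k_--1} \mbox{ and } \sigma_{k_++1} \mbox{ are forbidden}.
\end{equation}
For $k_-\leq k\leq k_+$, let $\varphi_k$ and ${\cal A}_k$ be the function
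$\psi$ and the matrix $A^*$ attached to $\sigma_k$, with
$\varphi_0=\psi_n$. For other values of $k$ we set $\varphi_k=0$ and
$V_k=0$ below.

\begin{theorem}
\label{thm.res}
Assume (\ref{a4}), and let $u^0_\eps$ be given by (\ref{eq.data}) with
$v^0\in L^2(\R^N)$. Then $u_\eps=\sum_k[\varphi_kV_k]_k+o(1)$, where, for
$k_-\leq k\leq k_+$,
$$
i\frac{\partial V_k}{\partial t}-\dv({\cal A}_k\nabla V_k)
+\frac12\sum_{j=k\pm1}\Big(\int_{\T^N}d\,\varphi_j\overline\varphi_k\,dy\Big)
V_j=0 ,
$$
with $V_0(0)=v^0$ and $V_k(0)=0$ for $k\neq0$.
\end{theorem}

\begin{remark}
The case $k_\pm=\pm1$ is Theorem 5.1 of \cite{av}, again with the condition
on $\sigma_2$ added.
\end{remark}

\noindent
{\bf Proof of Theorem \ref{thm.res}.}
Put $w_\eps=\sum_k[\varphi_kV_k]_k$ and
$F_k=\frac12d\,(\varphi_{k-1}V_{k-1}+\varphi_{k+1}V_{k+1})$. By
(\ref{eq.shift}), $d_\eps w_\eps$ is the sum of the $[F_k]_k$ for
$k_--1\leq k\leq k_++1$. Applying Proposition \ref{prop.source} to each of
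them, with $f=V_k(0)$, gives
$e^{itH_\eps}u^0_\eps+K_\eps(d_\eps w_\eps)=w_\eps+o(1)$. We conclude from
(\ref{eq.duhamel}) and Gronwall's lemma as before.
$\Box$

\bigskip

Finally we examine what remains of Theorem \ref{thm.main} without
(\ref{a3}).

\begin{proposition}
\label{prop.sharp}
Assume only (\ref{a1}) and (\ref{a2}). Define $r_\eps$ by (\ref{eq.r}) and
$\rho_\eps$ as in (\ref{eq.volterra}).
\begin{itemize}
\item[(i)] The remainder $r_\eps$ tends to $0$ in $L^2((0,T)\times\R^N)$ if
and only if $\rho_\eps$ does.
\item[(ii)] For $N=1$, $n=1$, $m=2$ and $\theta^n=\theta^m=0$, there are a
bounded potential $c$ and a smooth function $d=d(y)$ such that (\ref{a1})
and (\ref{a2}) hold, and yet $r_\eps$ does not tend to $0$ in
$L^2((0,T)\times\R)$ for any nonzero $v^0\in H^1(\R)$.
\end{itemize}
\end{proposition}

\noindent
{\bf Proof of Proposition \ref{prop.sharp}.}
Identity (\ref{eq.volterra}) was obtained without (\ref{a3}). The operator
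$r\mapsto r-K_\eps(d_\eps r)$ is bounded on $L^2((0,T)\times\R^N)$, and by
Gronwall's lemma so is its inverse, both uniformly in $\eps$. This proves
(i). We prove (ii) in two steps.

\smallskip
\noindent
{\bf First step.}
We construct three equally spaced eigenvalues. Let $c=s\one_{(1/2,1)}$ on
the period cell $(0,1)$, with $s\geq0$, and put $\nu_j(s)=\lambda_j(0)$. By
the min-max principle, $\nu_j$ is continuous and nondecreasing in $s$, and
is bounded by $4\pi^2j^2$, the $j$-th Dirichlet eigenvalue on $(0,1/2)$.
In fact $\nu_j(s)\to4\pi^2j^2$ as $s\to\infty$. To see this, note that
$$
\int_0^1|\psi_j'|^2dy+s\int_{1/2}^1|\psi_j|^2dy\leq4\pi^2j^2 .
$$
Along a subsequence, $\psi_1,\dots,\psi_j$ therefore converge, weakly in
$H^1(\T)$ and uniformly, to orthonormal functions vanishing on $[1/2,1]$.
On the span of these limits the Dirichlet Rayleigh quotient is at most
$\lim\nu_j(s)$, by lower semicontinuity. The min-max principle then gives
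$4\pi^2j^2\leq\lim\nu_j(s)$.

Consequently $\nu_1-2\nu_2+\nu_3$ tends to $4\pi^2(1-8+9)>0$ as
$s\to\infty$. At $s=0$ we have $(\nu_1,\nu_2,\nu_3)=(0,4\pi^2,4\pi^2)$, and
the same expression is negative. We fix $s$ for which
$$
\nu_3-\nu_2=\nu_2-\nu_1 .
$$
The periodic eigenvalues of Hill's equation with a piecewise continuous
potential satisfy $\nu_1<\nu_2\leq\nu_3<\nu_4$
\cite[Theorem 2.3.1]{eastham}. Hence $\nu_1,\nu_2,\nu_3$ are simple.
Complex conjugation shows that each $\lambda_j(\theta)$ is even, so
$\sigma_0=(0,\nu_1)$, $\sigma_1=(0,\nu_2)$ and $\sigma_2=(0,\nu_3)$ are all
critical. Thus (\ref{a1}) holds. So does (\ref{a2}), because
$2\nu_1-\nu_2<\nu_1$.

\smallskip
\noindent
{\bf Second step.}
Take $\psi_1,\psi_2,\psi_3$ real. As nontrivial solutions of a second order
linear differential equation, they have isolated zeros, so neither
$\psi_1\psi_2$ nor $\psi_2\psi_3$ vanishes identically. Choose a smooth real
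periodic function $d(y)$ which is orthogonal to neither product. Then
$d^*_{mn}$ and $\kappa=\frac12\int_0^1d\,\psi_2\psi_3\,dy$ are nonzero
constants. If $v_m$ vanished identically, the second equation of
(\ref{eq.hom}) would force $v_n=0$, contradicting $v^0\neq0$. So
$v_m\not\equiv0$. Proposition \ref{prop.source}, at the critical state
$\sigma_2$, gives $\rho_\eps=[\psi_3z]_2+o(1)$, where
$$
i\frac{\partial z}{\partial t}
-\frac{\lambda_3''(0)}{8\pi^2}\frac{\partial^2z}{\partial x^2}
+\kappa v_m=0 , \qquad z(0)=0 .
$$
In particular $z\not\equiv0$. Since $|\psi_3(x/\eps)|^2$ converges to $1$
weakly-$*$ in $L^\infty(\R)$, the norm of $\rho_\eps$ in
$L^2((0,T)\times\R)$ tends to that of $z$, which is positive. By (i),
$r_\eps$ does not tend to $0$.
$\Box$

\begin{thebibliography}{99}

\bibitem{ap}
G. Allaire, A. Piatnitski,
{\em Homogenization of the Schr\"{o}dinger equation and effective mass
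theorems}, Comm. Math. Phys. 258 (2005), 1--22.

\bibitem{av}
G. Allaire, M. Vanninathan,
{\em Homogenization of the Schr\"{o}dinger equation with a time oscillating
potential}, Discrete Contin. Dyn. Syst. Ser. B 6 (2006), 1--16;
arXiv version of October 2005.

\bibitem{bb}
L. Barletti, N. Ben Abdallah,
{\em Quantum transport in crystals: effective mass theorem and k$\cdot$p
Hamiltonians}, Comm. Math. Phys. 307 (2011), 567--607; arXiv:1411.3840.

\bibitem{bs}
M. Sh. Birman, T. A. Suslina,
{\em Second order periodic differential operators. Threshold properties and
homogenization}, St. Petersburg Math. J. 15 (2004), 639--714.

\bibitem{cv}
C. Conca, M. Vanninathan,
{\em Homogenization of periodic structures via Bloch decomposition},
SIAM J. Appl. Math. 57 (1997), 1639--1659.

\bibitem{dorodnyi}
M. Dorodnyi,
{\em High-energy homogenization of a multidimensional nonstationary
Schr\"{o}dinger equation}, arXiv:2301.05907.

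\bibitem{eastham}
M. S. P. Eastham,
{\em The spectral theory of periodic differential equations},
Scottish Academic Press, Edinburgh (1973).

\bibitem{gms}
J. Giannoulis, A. Mielke, C. Sparber,
{\em Interaction of modulated pulses in the nonlinear Schr\"{o}dinger
equation with periodic potential}, arXiv:0705.0131.

\bibitem{gt}
D. Gilbarg, N. S. Trudinger,
{\em Elliptic partial differential equations of second order},
second edition, Springer, Berlin (1983).

\bibitem{kato}
T. Kato,
{\em Perturbation theory for linear operators}, Springer, Berlin (1966).

\bibitem{rs}
M. Reed, B. Simon,
{\em Methods of modern mathematical physics IV. Analysis of operators},
Academic Press, New York (1978).

\bibitem{sw1}
A. Sagiv, M. I. Weinstein,
{\em Effective gaps in continuous Floquet Hamiltonians}, arXiv:2105.00958.

\bibitem{sw2}
A. Sagiv, M. I. Weinstein,
{\em Near invariance of quasi-energy spectrum of Floquet Hamiltonians},
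arXiv:2304.10685.

\end{thebibliography}

\end{document}
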